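\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\QMod}{\mathsf{QMod}}
\newcommand{\QJac}{\mathsf{QJac}}
\newcommand{\dG}{\partial_{G_2}}
\newcommand{\dA}{\partial_{\A}}

\title{Hard Lefschetz and the holomorphic anomaly equation\\ for Hilbert schemes of K3 surfaces}
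\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oberdieck proved that the genus $0$ Gromov-Witten series of the Hilbert scheme of $n$ points of a K3 surface, with at most three markings, are quasi-Jacobi forms with explicit holomorphic anomalies. We give a shorter proof, for every $n$ and every divisibility. By hard Lefschetz, the reduced quantum product is determined by the divisor equation and its isomorphism class as a first order deformation of the cup product. The anomaly can therefore be computed in the absolute theory of $\p^1$. No rubber invariants and no boundary analysis of relative stable maps are needed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $S^{[n]}$ be the Hilbert scheme of $n$ points of a K3 surface. Oberdieck \cite{Ob} conjectured that its reduced Gromov-Witten series are quasi-Jacobi forms, and that two explicit equations measure their failure to be Jacobi forms. The main result of that paper establishes this in genus $0$ with at most three markings, the range which governs reduced quantum cohomology.

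We give a new proof of this theorem. It starts from the same four earlier results as the original proof, listed in Section~\ref{sec:strategy}, and relies on no statement proven in \cite{Ob}.

\subsection{Generating series}
Let $S$ be an elliptic K3 surface with section $B$ and fiber $F$. Fix $n\geq1$ and put
\[ W=B+F,\qquad m=n-1,\qquad H=H^*(S^{[n]},\BC). \]
Cohomology is graded by the complex degree $\deg$. We have
\[ H_2(S^{[n]},\BZ)=H_2(S,\BZ)\oplus\BZ A,\qquad H^2(S^{[n]},\BZ)=H^2(S,\BZ)\oplus\BZ\delta, \]
where $A$ is the exceptional curve, $\delta\cdot A=1$, and $(\delta,\delta)=-2m$ for the Beauville-Bogomolov-Fujiki form. For $\ell\geq1$ and $\gamma_i\in H$ set
\[
\F_\ell(\gamma_1,\dots,\gamma_N)=\sum_{d\geq-\ell}\sum_{r\in\BZ}q^d(-p)^r
\int_{[\Mbar_{0,N}(S^{[n]},\,\ell W+dF+rA)]^{\mathrm{red}}}\prod_i\ev_i^*\gamma_i .
\]
The reduced class has dimension $2n-2+N$. We write $\F_\ell(\psi_i;\dots)$ if the cotangent class $\psi_i$ is inserted as well. For $n=1$ we take $\delta=0$ and $r=0$.

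\subsection{The Looijenga-Lunts-Verbitsky algebra}
We use the following facts from \cite{LL,Ve,OLLV}. For $v\in H^2(S^{[n]})$ let $e_v$ be the cup product with $v$, and let $h=\deg-n$. There are self-adjoint operators $f_v$ of degree $-1$, linear in $v$, with $[e_v,f_v]=(v,v)h$. Put
\[ U=f_F,\qquad T_v=[e_v,U]-(v,F)h. \]
Each $T_v$ is a skew-adjoint derivation of $H$ of degree $0$, which acts on divisors by
\[ T_vu=(F,u)v-(v,u)F. \]
We have $T_F=0$, and $Uv=0$ whenever $(v,F)=0$. If $v\in H^2(S)$, then $T_v$ acts on a Nakajima monomial $\prod_i\mathfrak q_{k_i}(\gamma_i)1$ by the Leibniz rule in the $\gamma_i$. On $S$ itself, $U$ is the correspondence $F\otimes1+1\otimes F$.

The operator $T_W$ is semisimple. Its eigenvalues define an integer grading $w$, which is lowered by one by $U$, by $e_F$, and by $T_v$ for $v\perp W,F$. The weight grading of \cite{Ob} is
\[ \wt(\gamma)=\deg(\gamma)-n+w(\gamma). \]
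Insertions are always taken homogeneous for $\deg$ and $w$.

An operator $T$ acts on tensors by the Leibniz rule, and on multilinear forms by
$(T\Phi)(\gamma_1,\dots,\gamma_N)=\sum_i\Phi(\dots,T\gamma_i,\dots)$.
With this convention let
\[ \square=\sum_{j=1}^{20}T_{\alpha_j}T_{\alpha_j}, \]
where the $\alpha_j$ are an orthonormal basis of $\{W,F\}^\perp\subset H^2(S,\BC)$. We fix $\alpha=\alpha_1$.

\subsection{Quasi-Jacobi forms}
Let $p=e^z$ and $q=e^{2\pi i\tau}$. An almost holomorphic weak Jacobi form is a polynomial in
\[ Y=\frac1{8\pi\,\mathrm{Im}\,\tau},\qquad X=\frac{\mathrm{Im}(z/2\pi i)}{\mathrm{Im}\,\tau} \]
with holomorphic coefficients, which transforms as a Jacobi form \cite{EZ} and has no negative powers of $q$ at any cusp. Its constant term $f$ is called a quasi-Jacobi form. It determines the whole polynomial, called the completion $\widehat f$. The coefficients of $Y$ and $X$ in $\widehat f$ are denoted by $\dG f$ and $\dA f$.

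We write $\QJac_{k,m}(\Gamma)$ for the space of weight $k$ and index $m$, and omit $\Gamma=\SL_2(\BZ)$. Quasi-modular forms of weight $k$ are denoted by $\QMod_k$, and $\Delta=q\prod_{j\geq1}(1-q^j)^{24}$.

\subsection{Main result}
\begin{thm}[{Oberdieck \cite[Theorem 1.3]{Ob}}]\label{thm:main}
Let $n,\ell\geq1$ and $N\leq3$. For $\gamma=(\gamma_1,\dots,\gamma_N)$ put $k=n(N-2)+\sum_i\wt(\gamma_i)-10$. Then
\begin{gather}
\F_\ell(\gamma)\in\Delta^{-\ell}\,\QJac_{k+12\ell,\,\ell m}(\Gamma_0(\ell)),\label{eq:QJ}\\
\dA\F_\ell(\gamma)=T_\delta\F_\ell(\gamma),\label{eq:A}\\
\dG\F_\ell(\gamma)=2\sum_{i<j}\F_\ell\big(U(\gamma_i\gamma_j),(\gamma_s)_{s\neq i,j}\big)
-2\sum_i\F_\ell(\psi_i;\dots,U\gamma_i,\dots)-\frac1\ell\,\square\F_\ell(\gamma).\label{eq:G}
\end{gather}
\end{thm}

Equation \eqref{eq:G} is the general equation of \cite{Ob} written out in this range. There is no tautological insertion because $\Mbar_{0,3}$ is a point, there is no genus reduction term, and a degree zero factor contributes only if it has three markings.

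\subsection{Strategy of the proof}\label{sec:strategy}
The four results which we quote, as \cite{Ob} does, are:
\begin{enumerate}
\item[(i)] quasi-modularity and the anomaly equation for the surface $S$ (Theorem~\ref{thm:K3});
\item[(ii)] the GW/Hilb correspondence (Theorem~\ref{thm:corr});
\item[(iii)] monodromy invariance (Theorem~\ref{thm:mon});
\item[(iv)] the multiple cover formula (Theorem~\ref{thm:mc}).
\end{enumerate}
The difficulty is to pass from (i) to \eqref{eq:G}. In \cite[Sections 5--8]{Ob} this is done by computing the anomaly of the relative theory of $S\times\p^1$. That requires a new boundary restriction formula for relative Gromov-Witten classes, splitting formulas for relative diagonals and relative cotangent classes, evaluations of standard and reduced rubber invariants, and a term by term comparison.

Our argument uses none of these. The $3$-point function $\Phi$ defined by $\F_1$ is a first order deformation of the cup product. An operator $L$ of degree $-1$ gives the trivial deformation
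\begin{equation}\label{eq:PhiL}
\Phi_L(a,b,c)=\int_{S^{[n]}}(La)bc+a(Lb)c+ab(Lc).
\end{equation}
We proceed in three steps.
\begin{enumerate}
\item By one degeneration, absolute stationary descendents compute $\Phi$ up to a trivial deformation.
\item For these descendents the anomaly is a first order differential operator, by the string and divisor equations. It follows that $(\dG+\square)\Phi$ is trivial.
\item By hard Lefschetz, a trivial deformation is determined by its values on $1$ and on the single divisor $\alpha$. So \eqref{eq:G} has to be checked only for these two insertions, where it follows from the WDVV equation.
\end{enumerate}
The reduced invariants of the cap, which enter the degeneration, are never computed.

\subsection{History}
The closest earlier work is \cite{Ob}, and we know of no other proof of Theorem~\ref{thm:main}. We keep its outer frame: the elliptic law comes from monodromy, modularity from the Taylor expansion, and higher divisibility from Hecke operators. The last idea goes back, for K3 surfaces, to Bae and Buelles \cite{BB}. Section~\ref{sec:jac} and Lemma~\ref{lem:red} are condensed versions of arguments in \cite{Ob}. They need one monodromy instead of two, and no M\"obius inversion.

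Trading relative conditions for descendents by a triangular system is a standard method \cite{OkP,MP,PP}. Dual numbers are used for reduced theories in \cite{HilbK3,Marked}. Oberdieck and Pixton \cite{OP} read anomaly equations as $R$-matrix actions on cohomological field theories. Anomaly equations for stable pair descendents are studied in \cite{OS}. What appears to be new here is the rigidity statement, Proposition~\ref{prop:rigid}, and its use together with Proposition~\ref{prop:abs}.

\subsection{Plan of the paper}
Section~\ref{sec:jac} contains two lemmas on quasi-Jacobi forms. Sections~\ref{sec:P1}, \ref{sec:abs} and \ref{sec:rigid} provide the tools for the three steps above. The theorem is proven for $\ell=1$ in Section~\ref{sec:prim} and in general in Section~\ref{sec:imprim}.

\section{Quasi-Jacobi forms}\label{sec:jac}

\subsection{Overview}
We give a criterion for a formal series to be a quasi-Jacobi form, and then treat Hecke operators. With $G_k=-\frac{B_k}{2k}+\sum_{j\geq1}\sum_{d|j}d^{k-1}q^j$, let
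\[
\Theta=z\exp\Big(-2\sum_{k\geq2\text{ even}}G_k\frac{z^k}{k!}\Big),\qquad
\A=\partial_z\log\Theta,\qquad \wp=-\partial_z\A-2G_2
\]
be the odd theta function, its logarithmic derivative and the Weierstra{\ss} function. Their weights are $-1,1,2$ and their indices are $\frac12,0,0$. The substitution $p\mapsto pq^\lambda$ multiplies $\Theta^2$ by $p^{-2\lambda}q^{-\lambda^2}$, sends $\A$ to $\A-\lambda$, and fixes $\wp$.

By \cite[Section 2.3]{vIOP}, quasi-Jacobi forms for $\SL_2(\BZ)$ are exactly the holomorphic elements of the polynomial ring $\BC[\Theta,\A,G_2,\wp,\wp',G_4]$, and $\dG,\dA$ are the partial derivatives. This ring contains $\QMod$ and all $z$-derivatives of $\wp$. Let $(\dG)_z$ be the operator which applies $\dG$ to each Taylor coefficient in $z$. A check on the generators gives, in index $m$,
\begin{equation}\label{eq:z}
\dG=(\dG)_z+2z\,\dA+2mz^2 .
\end{equation}

\subsection{The Taylor expansion}
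Let $\mathcal R$ be the ring of series $\sum c(d,r)q^dp^r$ such that, for each $\lambda\in\BZ$, the function $d+\lambda r$ is bounded below on the support of $c$. The substitution $p\mapsto pq^\lambda$ is an automorphism of $\mathcal R$. The $q$-coefficients are Laurent polynomials in $p$, so we can expand in $z$.

\begin{lemma}\label{lem:jac}
Let $f_0,f_1,\dots$ be formal series $\sum_{d\geq0}\sum_{r\in\BZ}c(d,r)q^dp^r$, almost all zero, such that
\begin{equation}\label{eq:ell}
f_j(pq^\lambda,q)=p^{-2\lambda m}q^{-\lambda^2m}\sum_{i\geq0}\frac{(-\lambda)^i}{i!}f_{i+j}\qquad(\lambda\in\BZ).
\end{equation}
In particular $f_j\in\mathcal R$. If the $z^r$-coefficient of $f_j$ lies in $\QMod_{k-j+r}$ for all $j,r$, then $f_0\in\QJac_{k,m}$ and $\dA f_0=f_1$.
\end{lemma}

\begin{proof}
Put $g_j=\Theta^{-2m}\sum_i\frac{(-\A)^i}{i!}f_{i+j}$. Both $\Theta^2$ and $\Theta^2\A$ lie in $\mathcal R$. Hence for large $M$ the series $\Theta^{2M}g_j$ lies in $\mathcal R$, and by \eqref{eq:ell} its coefficients satisfy
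\begin{equation}\label{eq:coef}
c(d,r)=c(d+\lambda r+\lambda^2M,\ r+2\lambda M).
\end{equation}
The $z^r$-coefficient of $g_j$ is quasi-modular of weight $k-j+2m+r$. So we can choose
\[ E_j=c_0+\sum_{i=2}^{2M}c_i\,\partial_z^{i-2}\wp,\qquad c_i\in\QMod_{k-j+2m-i}, \]
such that $g_j-E_j=c_1z^{-1}+O(z)$ for some $c_1$. Then $\phi=\Theta^{2M}(g_j-E_j)$ lies in $\mathcal R$, satisfies \eqref{eq:coef}, and equals $c_1z^{2M-1}+O(z^{2M+1})$.

Suppose $\phi\neq0$, and let $\phi_d(p)$ be its lowest non-zero $q$-coefficient. By \eqref{eq:coef} with $\lambda=\pm1$, the expression $p^M\phi_d$ is a polynomial of degree at most $2M$ whose coefficients of $p^0$ and $p^{2M}$ agree. It is divisible by $(p-1)^{2M-1}$, so it is a scalar multiple of $(p-1)^{2M}$. The scalar is the $z^{2M}$-coefficient of $\phi_d$, which vanishes. This is a contradiction.

Therefore $f_j=\Theta^{2m}\sum_i\frac{\A^i}{i!}E_{i+j}$. These meromorphic functions have no pole at $z=0$. By \eqref{eq:ell} they have none at the other lattice points. Both claims follow.
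\end{proof}

\subsection{Hecke operators}
For $ad=\ell$ define $\He_{a,d}f=\sum_{b=0}^{d-1}f\big(az,\frac{a\tau+b}{d}\big)$.

\begin{lemma}\label{lem:hecke}
If $f\in\Delta^{-1}\QJac_{k+12,m}$, then $\He_{a,d}f\in\Delta^{-\ell}\QJac_{k+12\ell,\ell m}(\Gamma_0(\ell))$ and
\[ \dG\He_{a,d}f=\frac{d^2}{\ell}\,\He_{a,d}\dG f,\qquad \dA\He_{a,d}f=d\,\He_{a,d}\dA f. \]
\end{lemma}

\begin{proof}
For an integer matrix $g$ of determinant $\ell$ with lower row $(s,t)$, set
\[ \widehat f|g=(s\tau+t)^{-k}\exp\Big(\frac{-\ell m s z^2}{2\pi i(s\tau+t)}\Big)\,\widehat f\Big(\frac{\ell z}{s\tau+t},g\tau\Big). \]
As in \cite[\S4]{EZ}, this function depends only on the coset $\SL_2(\BZ)g$ and obeys the elliptic law of index $\ell m$. An element $\sigma\in\SL_2(\BZ)$ transforms it into $\widehat f|g\sigma$. Every coset has an upper triangular representative, so $\Delta^\ell\cdot\widehat f|g$ has no negative powers of $q$.

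Now $\He_{a,d}\widehat f=d^k\sum\widehat f|g$, summed over the cosets whose first column has greatest common divisor $a$. This divisor depends only on the column modulo $\ell$, and right multiplication by $\Gamma_0(\ell)$ scales the column by a unit modulo $\ell$. So the sum is $\Gamma_0(\ell)$-invariant. Finally, the substitutions defining $\He_{a,d}$ send $Y$ to $\frac daY$ and $X$ to $dX$.
\end{proof}

\section{Gromov-Witten theory of $\p^1$ with K3 coefficients}\label{sec:P1}

\subsection{Overview}
From now on $\Phi$ denotes the $3$-point function $\F_1$, viewed as a symmetric trilinear form on $H$. In this section we express absolute descendent invariants in terms of $\Phi$.

\subsection{Definition}
Let $\gamma=(\gamma_1,\dots,\gamma_N)$ be classes on $S$. If $2g-2+N>0$, let
\[ \Omega^1_g(\gamma)\in H^*(\Mbar_{g,N})((q)) \]
be the series whose $q^d$-coefficient is the reduced Gromov-Witten class of $S$ in degree $W+dF$. Otherwise let $\Omega^1_g(\gamma)=0$. For all $(g,N)$ put
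\[ \Omega^0_g(\gamma)=\int_Sc_2(S)^g\prod_i\gamma_i,\qquad \Omega=\Omega^0+\epsilon\,\Omega^1,\qquad\epsilon^2=0. \]
Then $\Omega$ satisfies the unit and splitting axioms of a cohomological field theory; see \cite[Section 7]{MPT} or \cite[Section 3]{OPa}. By adding markings with insertion $1$, the axioms extend to prestable curves. We have $T_v\Omega^0=0$ and
\begin{equation}\label{eq:degO}
\deg\Omega_g^i(\gamma)=2g-2-i+\sum_j\deg\gamma_j .
\end{equation}

Let $\omega\in H^2(\p^1)$ be the point class. For $a_i\in\{1,\omega\}$ define
\[
\Big\langle\prod_i\tau_{k_i}(a_i\gamma_i)\Big\rangle_{g,d}
=\int_{[\Mbar_{g,N}(\p^1,d)]^{\mathrm{vir}}}\Omega_g(\gamma)\prod_i\psi_i^{k_i}\ev_i^*a_i,
\]
where the $\psi_i$ are the cotangent classes of the space of maps to $\p^1$. A superscript $\bullet$ allows disconnected domains, including contracted components, with one factor $\Omega$ for each component.

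Invariants relative to points of $\p^1$ are defined in the same way. A relative condition is an $H^*(S)$-weighted partition $\mu=\{(\mu_j,\eta_j)\}$ of $n$, of length $l(\mu)$. The relative markings are labeled, and the $\eta_j$ are inserted in $\Omega$. We identify $\mu$ with the class
\[ \prod_j\frac{\mathfrak q_{\mu_j}(\eta_j)}{\mu_j}\,1\in H,\qquad\text{of degree }\ n-l(\mu)+\sum_j\deg\eta_j . \]
For a product of descendents $x$ and $s\geq0$ relative conditions, put
\[
\langle x\,|\,\mu^1,\dots,\mu^s\rangle=(-z)^{\sum_i(l(\mu^i)-n)}\sum_g(-z^2)^{g-1+n}\langle x\,|\,\mu^1,\dots,\mu^s\rangle^\bullet_{g,n}.
\]

\subsection{The GW/Hilb correspondence}
\begin{thm}[\cite{LS,N1,N2,Marked}]\label{thm:corr}
For $a,b,c\in H$ and $p=e^z$, the invariant without descendents is
\[ \langle\ |\,a,b,c\rangle=\int_{S^{[n]}}abc+\epsilon\,\Phi(a,b,c). \]
\end{thm}

Here is the dictionary with the references. Since $\Omega^0$ is a number, the $\epsilon^0$-part is a weighted count of covers of $\p^1$ with three branch points. It is the formula of Lehn and Sorger \cite{LS} for the cup product. By the product formula \cite{Be,LQ}, the $\epsilon$-part is the reduced partition function of $S\times\p^1$ relative to three fibers, in the primitive classes $W+dF$. This equals a stable pairs series by \cite[Section 1.6]{Marked}, and the latter equals $\Phi$ by Nesterov's theorem \cite{N1,N2}, as stated in \cite[Section 1.7]{Marked}.

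\subsection{The cap}
Let $\BD$ be the polynomial algebra in the stationary descendents
\[ t_k(\gamma)=z^{-k}\tau_k(\omega\gamma),\qquad k\geq0, \]
which are linear in $\gamma\in H^*(S)$. It is graded by $\deg t_k(\gamma)=k+\deg\gamma$ and by $w(t_k(\gamma))=w(\gamma)$. An operator $Q$ on $H^*(S)$ defines derivations
\[ Q_{[j]}:\ t_k(\gamma)\mapsto t_{k+j}(Q\gamma),\qquad\text{where }t_{-1}=0. \]
For $x\in\BD$ define $\theta_0(x)$, $\theta(x)$, $\bar x$ and $C(x)$ by
\[
\langle x\rangle=\theta_0(x)+\epsilon\,\theta(x),\qquad
\langle x\,|\,\nu\rangle=\int_{S^{[n]}}\big(\bar x+\epsilon\,C(x)\big)\,\nu\quad\text{for all }\nu\in H.
\]
Thus $\theta$ takes values in $\BM=\BC((q))((z))$, and $C$ in $H\otimes\BM$.

\begin{prop}\label{prop:cap}
{\rm(a)} The map $x\mapsto\bar x$ is a surjective homomorphism of graded rings $\BD\to H$, and $\theta_0(x)=\int\bar x$. For $v\in H^2(S)$ it intertwines $(T_v)_{[0]}$ with $T_v$, and we have $\overline{t_0(v)}=v$ and $\overline{t_1(1)}=\delta$.

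{\rm(b)} The map $C$ has degree $-1$, and
\begin{equation}\label{eq:link}
\theta(x_1x_2x_3)=\Phi(\bar x_1,\bar x_2,\bar x_3)
+\int_{S^{[n]}}C(x_1)\bar x_2\bar x_3+\bar x_1C(x_2)\bar x_3+\bar x_1\bar x_2C(x_3).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1. Degrees.} Let $x=\prod_{i=1}^Nt_{k_i}(\gamma_i)$. The moduli space defining $\langle x|\nu\rangle$ has virtual dimension $2g-2+n+l(\nu)+N$. By \eqref{eq:degO}, the $\epsilon^i$-part vanishes unless $\deg x+\deg\nu=2n+i$. This gives the degrees of $\bar x$ and $C(x)$.

In the $\epsilon^0$-part, a connected component of genus $g$ and degree $d$ with $l$ relative markings must satisfy
\begin{equation}\label{eq:comp}
2g-2+d+l=\sum k_i,
\end{equation}
where the sum runs over its interior markings. Hence the powers of $z$ cancel and $\bar x\in H$. Equivariance follows from $T_v\Omega^0=0$.

By \eqref{eq:comp}, a component without interior markings has $(g,d,l)=(0,1,1)$, and contributes the integral over $S$ of its weight. The only other value we need is \cite{OkP}
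\begin{equation}\label{eq:onepart}
\langle\tau_{d-1}(\omega)\,|\,(d)\rangle^{\p^1}_{0,d}=1/d!.
\end{equation}
So $\bar1=1$. Let $\pt$ be the point class of $S$ and $u\in H^2(S)$. Pair with the curve classes $(1,u)(1,\pt)^{n-1}$ and $(2,\pt)(1,\pt)^{n-2}=\frac12A$. For $t_0(v)$ we get $(u,v)$ and $0$, and for $t_1(1)$ we get $0$ and $\frac12$. This gives the two stated values.

\smallskip\noindent
\textbf{Step 2. Surjectivity.} Take weights from a homogeneous basis of $H^*(S)$ containing $1$. Let $s(\mu)=\sum_j\deg\eta_j$, and let $e(\mu)$ be the number of parts of $\mu$ equal to $(1,1)$. Let $x_\mu=\prod t_{\mu_j-1}(\eta_j)$, where the product is over the other parts. The coefficient of $\nu$ in $\bar x_\mu$ is a non-zero multiple of $\int\bar x_\mu\nu^\vee$, where $\nu^\vee$ carries the dual weights.

Consider a contribution to this integral. By \eqref{eq:comp}, a contracted component could only carry insertions $t_0(1)$, so there is none. Since $\Omega^0$ has degree $0$, formula \eqref{eq:degO} gives
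\[ s(\nu)-s(\mu)=2\sum_{\text{components}}(g+l-1)\geq0. \]
If equality holds, each component has $g=0$ and $l=1$. Moreover $l(\nu)=l(\mu)$, because $\deg\nu=\deg\mu$. There are $l(\mu)-e(\mu)$ interior markings, so at least $e(\mu)$ components have none. Each of these gives a part $(1,1)$ of $\nu$, hence $e(\nu)\geq e(\mu)$.

If equality holds here too, the interior markings lie on distinct components. Then \eqref{eq:comp} and \eqref{eq:onepart} show that $\nu=\mu$ and that the coefficient is non-zero. So the $\bar x_\mu$ are triangular for the lexicographic order on $(s,e)$, and they form a basis.

\smallskip\noindent
\textbf{Step 3. Degeneration.} Degenerate $\p^1$ to a central line with three tails, and put the markings of $x_i$ on the $i$-th tail. Apply the degeneration formula \cite{Li} and the splitting axiom of $\Omega$. In our normalization each node of the target contributes
\[ \sum_\mu(-1)^{n-l(\mu)}\frac{\prod_j\mu_j}{|\mathrm{Aut}\,\mu|}\,\mu\otimes\mu^\vee. \]
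By the Heisenberg relations this is the diagonal class of $S^{[n]}$. Hence $\langle x_1x_2x_3\rangle$ is the trilinear form of Theorem~\ref{thm:corr}, evaluated on the classes $\bar x_i+\epsilon C(x_i)$.

The $\epsilon$-part is \eqref{eq:link}. The $\epsilon^0$-part is $\theta_0(x_1x_2x_3)=\int\bar x_1\bar x_2\bar x_3$. It gives $\theta_0(x)=\int\bar x$ and $\int\overline{x_1x_2}\,\bar x_3=\int\bar x_1\bar x_2\bar x_3$. By Step 2 we conclude that $\overline{x_1x_2}=\bar x_1\bar x_2$.
\end{proof}

\section{Holomorphic anomaly equations: Absolute descendents}\label{sec:abs}

\subsection{Overview}
Let $\CQ_k\subset\BM$ be the space of series whose $z^r$-coefficient lies in $\Delta^{-1}\QMod_{k+r+12}$ for every $r$. Put $\D=(\dG)_z+\square$, where $\square\theta=\sum_j\theta\circ(T_{\alpha_j})_{[0]}^2$. This section proves the following.

\begin{prop}\label{prop:abs}
{\rm(a)} We have $\theta(x)\in\CQ_{w(x)-9}$ for homogeneous $x\in\BD$.

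{\rm(b)} There are derivations $\CV:\BD\to\BD$ of degree $0$ and $\CW:\BD\to\BD\otimes\BM$ of degree $-1$ such that $\overline{\CV x}=T_\delta\bar x$ and
\begin{equation}\label{eq:abs}
\D\theta+2z\,\theta\circ\CV+2mz^2\theta=\theta_0\circ\CW .
\end{equation}
\end{prop}

We will use hard Lefschetz in this form.

\begin{lemma}\label{lem:HL}
If $(v,v)\neq0$, an operator on $H$ of negative degree which commutes with $e_v$ is zero.
\end{lemma}
\begin{proof}
The operators $e_v,h,f_v$ span a copy of $\mathfrak{sl}_2$. In the finite-dimensional module $\mathrm{End}(H)$, highest weights are non-negative.
\end{proof}

\subsection{The K3 surface}
Let $Z_S$ be the degree $0$ operator on $H^*(S)$ with $\int_S(Z_Sa)b=\Omega_0^1(F,a,b)$, the reduced $2$-point function. Put $K=2[U,Z_S]$ and write $U'\otimes U''=F\otimes1+1\otimes F$. On $\Mbar_{g,N}$ define
\[
\R\Omega_g(\gamma)=\iota_*\Omega_{g-1}(\gamma,U',U'')
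+\sum j_*\big(\Omega_{g_1}(\gamma_I,U')\boxtimes\Omega_{g_2}(\gamma_J,U'')\big)
-2\sum_i\psi_i\,\Omega_g(\dots,U\gamma_i,\dots).
\]
Here $\iota$ and $j$ are the gluing maps. The middle sum runs over ordered splittings of the genus and the markings with both sides stable.

\begin{thm}[\cite{MPT,BOPY,OP}]\label{thm:K3}
Let $2g-2+N>0$. After integration against any tautological class, $\Omega^1_g(\gamma)$ lies in $\Delta^{-1}\QMod_s$ with $s=2g+\sum_i(\deg\gamma_i+w(\gamma_i))$, and
\begin{equation}\label{eq:K3}
(\dG+\square)\,\Omega_g(\gamma)=\R\Omega_g(\gamma)+\epsilon\,(K\Omega_g)(\gamma).
\end{equation}
\end{thm}

\begin{proof}
The first claim is \cite[Proposition 29]{MPT}, with the weight from \cite[Section 4.6]{BOPY}.

The $\epsilon$-part of \eqref{eq:K3} is \cite[Theorem 4]{OP}. The two terms specific to K3 surfaces in that formula add up to $-\square\Omega^1$. The others form the $\epsilon$-part of $\R\Omega$, with two differences. First, $\psi_i$ is taken there on a space of stable maps. Comparing cotangent classes adds $-2\Omega^0_g(\dots,Z_SU\gamma_i,\dots)$. Second, the reduced side of a splitting may be an unstable rational curve. If it carries the marking $i$, it adds $2\Omega_g^0(\dots,UZ_S\gamma_i,\dots)$. If it carries none, it adds the pushforward of a degree $0$ class along a forgetful map, which is zero. The extra terms sum to $K\Omega^0$.

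The $\epsilon^0$-part says that the divisor class $\R\Omega^0_g(\gamma)$ vanishes. By \eqref{eq:degO} we may assume $\sum_i\deg\gamma_i=3-2g$. Let $\pi$ forget the last marking. From $U1=0$ and $\psi_i=\pi^*\psi_i+D_{i,N+1}$ we get $\R\Omega^0_g(\gamma,1)=\pi^*\R\Omega_g^0(\gamma)$. So the class is pulled back from the point $\Mbar_{0,3}$ or from $\Mbar_{1,1}$. On $\Mbar_{1,1}$ its degree is
$2(\gamma_1,F)-2\cdot\frac1{24}\cdot24(\gamma_1,F)=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:abs}}
Let $x=\prod_{i=1}^Nt_{k_i}(\gamma_i)$. Descendent classes of $\p^1$ push forward to tautological classes \cite{FP}, so Theorem~\ref{thm:K3} applies to our invariants.

\smallskip\noindent
\textbf{Step 1. The weight.} A factor $\Omega^0_{g'}$ is non-zero only if its insertions satisfy $2g'-2+\sum\deg=0$ and $\sum w=0$. So the term of total genus $g$ in $\Delta\cdot\theta(x)$ is quasi-modular of weight $2g+\sum_i\deg\gamma_i+w(x)$. By dimension it vanishes unless $\deg x=2n+1$. It then appears with the power $z^r$, where
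\[ r=2g-2+2n-\sum_ik_i=2g-3+\sum_i\deg\gamma_i. \]
This proves (a).

\smallskip\noindent
\textbf{Step 2. The boundary.} Let $u'\otimes u''$ be $\tau_0\otimes\tau_0$ applied to the product of $U'\otimes U''$ with the diagonal of $\p^1$, that is, to
\[ 1\otimes\omega F+\omega F\otimes1+F\otimes\omega+\omega\otimes F. \]
We claim that
\begin{equation}\label{eq:conn}
\D\langle x\rangle_{g,d}=\langle xu'u''\rangle_{g-1,d}+\sum\langle x_Iu'\rangle_{g_1,d_1}\langle x_Ju''\rangle_{g_2,d_2}
-2z\langle U_{[1]}x\rangle_{g,d}+\epsilon\langle K_{[0]}x\rangle_{g,d},
\end{equation}
where the sum runs over all ordered splittings of the genus, the degree and the markings.

If $2g-2+N>0$, pull back \eqref{eq:K3} to $\Mbar_{g,N}(\p^1,d)$ and use the splitting axiom for $\p^1$. The boundary terms give the first term and the splittings with two stable domains. The class $\psi_i$ pulls back to $\psi_i-D_i$, where $D_i$ is the divisor on which $i$ is the only marking of a rational tail. The part $\psi_i$ gives the third term. The part $D_i$ gives the splittings in which one side has genus $0$ and only the marking $i$. The remaining splittings have an unmarked side of genus $0$. They vanish since $\int_S1=\int_SF=0$.

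Suppose $2g-2+N\leq0$. If $d=0$, all terms vanish. If $d>0$, replacing $x$ by $t_0(1)x$ multiplies both sides of \eqref{eq:conn} by $d$, by the divisor equation and $\omega^2=0$. Repeating this brings us to the stable case.

Since $\epsilon^2=0$ and $T_v\Omega^0=0$, the operator $\D$ obeys the Leibniz rule on products of connected invariants. For disconnected domains the first two terms of \eqref{eq:conn} merge, according to whether $u'$ and $u''$ lie on the same component. Gluing them raises the total genus by one. Therefore
\begin{equation}\label{eq:disc}
\epsilon\,\D\theta(x)=-2z^2\big\langle\tau_0(1)\,t_0(F)\,x+\tau_0(F)\,t_0(1)\,x\big\rangle-2z\langle U_{[1]}x\rangle+\epsilon\langle K_{[0]}x\rangle .
\end{equation}

\smallskip\noindent
\textbf{Step 3. String and divisor equations.} For $y\in\BD$ we have
\begin{gather*}
\langle\tau_0(1)y\rangle=z^{-1}\langle\id_{[-1]}y\rangle,\qquad
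\langle t_0(1)y\rangle=(n-1)\langle y\rangle,\\
\langle\tau_0(F)y\rangle=\epsilon\,\theta(y)+z^{-1}\langle(e_F+\epsilon Z_S)_{[-1]}y\rangle .
\end{gather*}
These follow as usual by forgetting the new marking. For the third, use that $\pi_*\Omega_g(\gamma,F)=\epsilon\,\Omega_g^1(\gamma)$, and that $\Omega_g(\gamma,F)$ restricts on $D_{i,N+1}$ to $\Omega_g(\dots,F\gamma_i+\epsilon Z_S\gamma_i,\dots)$.

The marking cannot be forgotten on a contracted component of type $(0,3)$ or $(1,1)$. The first type contributes nothing, as $\omega^2=0$. For the second, the virtual class is $2\omega-\lambda_1$ on $\Mbar_{1,1}\times\p^1$, while $\Omega_1(1)=24$ and $\Omega_1(F)$ have degree $0$. So only $\langle t_0(1)\rangle_{1,0}=-1$ survives. This accounts for $n-1$ in place of $n$.

Now set
\[
\CV=U_{[1]}+t_0(F)\,\id_{[-1]}+m\,(e_F)_{[-1]},\qquad
\CW=K_{[0]}-2mz\,(Z_S)_{[-1]} .
\]
These are derivations of degrees $0$ and $-1$, and \eqref{eq:disc} becomes
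\[ \epsilon\,\D\theta(x)=-2z\langle\CV x\rangle-2mz^2\epsilon\,\theta(x)+\epsilon\,\theta_0(\CW x). \]
The $\epsilon$-part is \eqref{eq:abs}. The $\epsilon^0$-part is $\theta_0\circ\CV=0$.

\smallskip\noindent
\textbf{Step 4. Identification of $\CV$.} If $\bar x=0$, then $\int\overline{\CV x}\,\bar y=\theta_0(\CV(xy))=0$ for all $y$, so $\overline{\CV x}=0$. Thus $\CV$ descends to a derivation $\overline\CV$ of $H$, which lowers $w$ by one. By Step 3 we have $\overline{t_0(1)}=m$. For $v\in H^2(S)$,
\[ \CV t_0(v)=(v,F)\,t_1(1),\qquad \CV t_1(1)=t_0(F)\,t_0(1)+m\,t_0(F). \]
Hence $\overline\CV v=(v,F)\delta$ and $\overline\CV\delta=2mF$. So the derivation $E=\overline\CV-T_\delta$ vanishes on all divisors.

It follows that $E$ commutes with $h$ and with every $e_v$. Then $[E,f_v]$ commutes with $e_v$. It vanishes for $(v,v)\neq0$ by Lemma~\ref{lem:HL}, and for all $v$ by linearity. So $E$ commutes with $T_W=[e_W,f_F]-h$. Since $E$ lowers $w$ by one, $E=0$. \qed

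\section{Rigidity}\label{sec:rigid}

\subsection{Overview}
We show that \eqref{eq:link} transfers linear identities from $\theta$ to $\Phi$, although $C$ is unknown.

\begin{defn}
Let $M$ be a vector space, $\vartheta:\BD\to M$ a linear map, and $\Psi$ an $M$-valued trilinear form on $H$. We write $\vartheta\sim\Psi$ if \eqref{eq:link} holds for the pair $(\vartheta,\Psi)$ with some linear map $C:\BD\to H\otimes M$ of degree $-1$.
\end{defn}

By Proposition~\ref{prop:cap} we have $\theta\sim\Phi$. The relation has the following formal properties.
\begin{enumerate}
\item[(P1)] It is preserved by linear combinations and by linear maps $M\to M'$.
\item[(P2)] Let $\mathcal T$ be a degree $0$ derivation of $\BD$ with $\overline{\mathcal Tx}=T_v\bar x$. If $\vartheta\sim\Psi$, then $\vartheta\circ\mathcal T\sim T_v\Psi$. Replace $C$ by $C\mathcal T-T_vC$, and use that $T_v$ is a skew-adjoint derivation.
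\item[(P3)] If $\CW:\BD\to\BD\otimes M$ is a derivation of degree $-1$, then $\theta_0\circ\CW\sim0$. Take $C(x)=\overline{\CW x}$.
\item[(P4)] If $L:H\to H\otimes M$ has degree $-1$, then $0\sim\Phi_L$. Take $C(x)=-L\bar x$.
\end{enumerate}

\subsection{The vanishing criterion}
If $L$ is skew-adjoint of degree $-1$, then \eqref{eq:PhiL} gives
\begin{equation}\label{eq:Lalpha}
\Phi_L(1,a,b)=0,\qquad \Phi_L(\alpha,a,b)=\int\big((L\alpha)\,a+[e_\alpha,L]a\big)\,b .
\end{equation}

\begin{prop}\label{prop:rigid}
If $0\sim\Psi$ and $\Psi(1,-,-)=\Psi(\alpha,-,-)=0$, then $\Psi=0$.
\end{prop}

\begin{proof}
After applying linear functionals we may assume $M=\BC$. We have $C(1)=0$ by degree. Setting $x_1=1$ in \eqref{eq:link} gives $\int C(x)\bar y+\bar x\,C(y)=0$ for all $x,y$. Since $\BD\to H$ is surjective, it follows that $C(x)=L\bar x$ for a skew-adjoint operator $L$ of degree $-1$. Hence $\Psi=-\Phi_L$.

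By \eqref{eq:Lalpha}, the commutator $[e_\alpha,L]$ is multiplication by the scalar $-L\alpha$. A commutator has trace zero, so $[e_\alpha,L]=0$. Lemma~\ref{lem:HL} gives $L=0$.
\end{proof}

\section{Holomorphic anomaly equations: Primitive case}\label{sec:prim}

\subsection{Overview}
We reduce Theorem~\ref{thm:main} to three markings and then prove it for $\ell=1$. The unit and divisor equations give
\begin{equation}\label{eq:van}
\Phi(1,-,-)=\Phi(\alpha,-,-)=0 .
\end{equation}

\subsection{Reduction}
Define an operator on $H^{\otimes3}$, which preserves $\deg$ and lowers $w$ by two, by
\[
P(\gamma_1\otimes\gamma_2\otimes\gamma_3)=2\sum_{\text{cyclic}}F\otimes\big(\gamma_1\otimes U(\gamma_2\gamma_3)-U\gamma_1\otimes\gamma_2\gamma_3\big)-\square(\gamma_1\otimes\gamma_2\otimes\gamma_3).
\]

\begin{lemma}\label{lem:red}
For each $\ell$, it suffices to prove Theorem~\ref{thm:main} for $N=3$ and $\sum_i\deg\gamma_i=2n+1$. In that case $k=w(\gamma)-9$, where $w(\gamma)=\sum_iw(\gamma_i)$, and \eqref{eq:G} reads
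\begin{equation}\label{eq:P}
\dG\F_\ell(\gamma)=\frac1\ell\,\F_\ell(P\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Append $F$ to $\gamma$. This leaves $k$ unchanged and multiplies $\F_\ell(\gamma)$ by $\ell$. Since $U$, $T_\delta$ and the $T_{\alpha_j}$ kill $F$, the right sides of \eqref{eq:A} and \eqref{eq:G} are also multiplied by $\ell$, apart from two new terms in \eqref{eq:G}. The pairs $(i,N+1)$ give $2\sum_i\F_\ell(\dots,Ue_F\gamma_i,\dots)$. The divisor equation with $\psi_i$ gives $-2\sum_i\F_\ell(\dots,e_FU\gamma_i,\dots)$. These cancel because $[e_F,U]=0$. So we may take $N=3$.

All terms then vanish unless $\sum_i\deg\gamma_i=2n+1$, which gives the value of $k$. Writing $\psi_1$ as a boundary divisor gives $\F_\ell(\psi_1;a,b,c)=\F_\ell(a,bc)$. Together with $\ell\,\F_\ell(a,b)=\F_\ell(F,a,b)$, this turns \eqref{eq:G} into \eqref{eq:P}.
\end{proof}

Let $Z$ be the self-adjoint degree $0$ operator with $\int(Za)b=\Phi(F,a,b)$. Then $L=[U,Z]$ is skew-adjoint of degree $-1$. For $\ell=1$, equation \eqref{eq:P} says
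\begin{equation}\label{eq:goal}
(\dG+\square)\Phi=2\Phi_L .
\end{equation}
If $n=1$, both \eqref{eq:QJ} and \eqref{eq:goal} are the case $(g,N)=(0,3)$ of Theorem~\ref{thm:K3}, and \eqref{eq:A} is trivial. In the rest of this section we assume $n\geq2$.

\subsection{Quasi-Jacobi form property}
We first show that $\Phi(\gamma)$ has the right Taylor coefficients and the right elliptic law. The latter comes from the following consequence of the global Torelli theorem and Markman's description of the monodromy.

\begin{thm}[{\cite{Ma}, \cite[Sections 1 and 2.2]{NL}}]\label{thm:mon}
Let $\varphi\in\mathrm{SO}(H^2(S^{[n]},\BZ))$ preserve the orientation of the positive cone and act trivially on the discriminant group. Let it act on $H$ through the integrated Looijenga-Lunts-Verbitsky representation. If $\beta$ and $\varphi\beta$ are curve classes of Hodge type, each positive on some K\"ahler class, then the reduced invariants satisfy
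$\langle\gamma_1,\dots,\gamma_N\rangle_\beta=\langle\varphi\gamma_1,\dots,\varphi\gamma_N\rangle_{\varphi\beta}$.
\end{thm}

For $\lambda\in\BZ$, the operator $e^{\lambda T_\delta}$ acts on $H^2(S^{[n]},\BZ)$ as an Eichler transvection, so it is such a $\varphi$. Under the embedding of $H_2$ in $H^2\otimes\mathbb Q$ we have $A=-\delta/2m$, and hence
\[ e^{\lambda T_\delta}(W+dF+rA)=W+(d-\lambda r+\lambda^2m)F+(r-2\lambda m)A. \]
Both classes have degree $1$ on the nef divisor $F$, so they are positive on K\"ahler classes near $F$. Classes with $d<-1$ are not effective. Summing over $d$ and $r$ gives
\[ \Phi(pq^\lambda,q)=p^{-2\lambda m}q^{-\lambda^2m}\,e^{-\lambda T_\delta}\Phi . \]
Thus the series $f_j=\Delta\cdot(T_\delta^j\Phi)(\gamma)$ satisfy \eqref{eq:ell}.

For the Taylor coefficients, let $\theta^{(s)}$ and $\Phi^{(s)}$ be the components of $\theta$ and $\Phi$ supported on arguments of total $w$-degree $s$. The map $x\mapsto\bar x$ preserves $w$, the grading $w$ is multiplicative, and $\int$ is supported in $w=0$. Hence $\theta^{(s)}\sim\Phi^{(s)}$, using the component of $C$ which lowers $w$ by $s$.

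Now pass to the quotient $\BM/\CQ_{s-9}$. There $\theta^{(s)}$ vanishes by Proposition~\ref{prop:abs}(a). By \eqref{eq:van} and Proposition~\ref{prop:rigid}, so does $\Phi^{(s)}$. In other words $\Phi(\gamma)\in\CQ_{w(\gamma)-9}$.

As $T_\delta$ lowers $w$ by one, Lemma~\ref{lem:jac} applies to the $f_j$ with weight $w(\gamma)+3$. This proves \eqref{eq:QJ} and \eqref{eq:A} for $\ell=1$.

\subsection{Conclusion}
It remains to show that $\Psi=(\dG+\square)\Phi-2\Phi_L$ vanishes. We check the hypotheses of Proposition~\ref{prop:rigid}.

\smallskip\noindent
\textbf{Step 1. We have $0\sim\Psi$.} Extend $(\dG)_z$ in any way to a linear endomorphism of $\BM$. Starting from $\theta\sim\Phi$, properties (P1) and (P2) give
\[ \D\theta+2z\,\theta\circ\CV+2mz^2\theta\ \sim\ \D\Phi+2z\,T_\delta\Phi+2mz^2\Phi . \]
The left side is $\theta_0\circ\CW$ by \eqref{eq:abs}. The right side is $(\dG+\square)\Phi$ by \eqref{eq:z} and \eqref{eq:A}. Subtracting (P3) and twice (P4) gives $0\sim\Psi$.

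\smallskip\noindent
\textbf{Step 2. The insertions $1$ and $\alpha$.} We have $\Psi(1,-,-)=0$ by \eqref{eq:van}, \eqref{eq:Lalpha} and $T_{\alpha_j}1=0$.

The reduced WDVV equation \cite[Appendix A]{HilbK3} says that $\Phi(ab,c,d)+\Phi(a,b,cd)$ is symmetric in $a,b,c,d$. Apply it to $(\alpha,a,F,b)$ and exchange $a$ and $b$. With \eqref{eq:van} we get $\Phi(\alpha a,F,b)=\Phi(\alpha b,F,a)$, that is, $[e_\alpha,Z]=0$. Hence $[e_\alpha,L]=[T_\alpha,Z]$. Also $L\alpha=0$, since $Z\alpha=U\alpha=0$. So \eqref{eq:Lalpha} gives
\[ \Phi_L(\alpha,a,b)=\int([T_\alpha,Z]a)\,b . \]
On the other hand, $T_{\alpha_j}\alpha=-(\alpha_j,\alpha)F$ and $T_{\alpha_j}F=0$. Using \eqref{eq:van} we find
\[ (\dG+\square)\Phi(\alpha,a,b)=-2\Phi(F,T_\alpha a,b)-2\Phi(F,a,T_\alpha b)=2\int([T_\alpha,Z]a)\,b . \]
Therefore $\Psi(\alpha,-,-)=0$.

By Proposition~\ref{prop:rigid} we have $\Psi=0$. This proves Theorem~\ref{thm:main} for $\ell=1$. \qed

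\section{Holomorphic anomaly equations: Imprimitive case}\label{sec:imprim}

\subsection{Overview}
Let $n\geq1$. The passage to arbitrary $\ell$ uses the multiple cover formula.

\begin{thm}[{\cite[Theorem 1.4]{MC}}]\label{thm:mc}
For $\gamma\in H^{\otimes3}$ homogeneous with respect to $w$,
\[ \F_\ell(\gamma)=\sum_{ad=\ell}d^{-w(\gamma)-1}\,\He_{a,d}\F_1(\gamma). \]
\end{thm}

In \cite{MC} the formula is stated for each curve class, as a sum over its divisors $a$. To obtain the form above, choose for the divisor $a$ the isometry $W\mapsto W/d$, $F\mapsto dF$ fixing $\{W,F\}^\perp$. It multiplies $\gamma$ by $d^{-w(\gamma)}$. Then note that $d^{-1}\He_{a,d}$ sends $\sum c(e,r)q^ep^r$ to $\sum c(de,r)q^{ae}p^{ar}$.

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:red} we may take $N=3$. Statement \eqref{eq:QJ} follows from the primitive case, Theorem~\ref{thm:mc} and Lemma~\ref{lem:hecke}. The operators $T_\delta$ and $P$ lower $w$ by one and two respectively, so the same three results give
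\begin{align*}
\dA\F_\ell(\gamma)&=\sum_{ad=\ell}d^{-w(\gamma)}\,\He_{a,d}\F_1(T_\delta\gamma)=\F_\ell(T_\delta\gamma),\\
\dG\F_\ell(\gamma)&=\frac1\ell\sum_{ad=\ell}d^{-w(\gamma)+1}\,\He_{a,d}\F_1(P\gamma)=\frac1\ell\,\F_\ell(P\gamma).
\end{align*}
These are \eqref{eq:A} and \eqref{eq:P}. \qed

\end{document}
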